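# Derived representation schemes without homotopies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest, Khachatryan and Ramadoss showed that the cohomology of the representation algebra of a free DG resolution of an algebra $A$ is independent of the resolution and functorial in $A$. We give a short, self-contained proof that uses neither model categories nor homotopies of algebra maps. Two maps from a free resolution to a DG algebra $S$ that agree modulo an acyclic ideal $I$ factor through two retractions of the inclusion $S\to S*T(I)$, and the representation functor sends this inclusion to a quasi-isomorphism. The same factorization proves the companion theorem on bimodules.

## 1. Introduction

### The theorem

Let $k$ be a field of characteristic zero. Algebras are associative and unital, differentials have degree $+1$, and the Koszul sign rule is in force. Maps between DG algebras are DG algebra homomorphisms. We write $*$ for the free product, and $T$ and $\operatorname{Sym}$ for the tensor and graded symmetric algebras.

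Fix a complex $V\neq0$ of finite total dimension, and let $E=\operatorname{End}V$. (For $V=0$ the theorems below are trivial.) For a DG algebra $R$, put
$$\sqrt[V]{R}=(R*E)^E,\qquad R_V=(\sqrt[V]{R})_\natural .$$
Here $(-)^E$ is the graded centralizer of $E$, and $(-)_\natural$ is the quotient by the ideal generated by graded commutators.

A DG algebra is *almost free* if it is free as a graded algebra on homogeneous generators of degrees $\le0$. A *resolution* of an ordinary algebra $A$ is a quasi-isomorphism $R\to A$ with $R$ almost free. It is necessarily surjective, with acyclic kernel. Resolutions exist: map a free algebra onto $A$, then adjoin generators of degrees $-1,-2,\dots$ to kill the kernel and the negative cohomology.

The main theorem of [BKR10] is the following.

**Theorem 1.** *Let $A$ be any $k$-algebra.*

*(a) For any two resolutions $R,R'$ of $A$ there is a quasi-isomorphism of DG algebras $R_V\to R'_V$.*

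*(b) The assignment $A\mapsto A_V^\bullet:=H^\bullet(R_V)$ is a functor from algebras to graded commutative algebras. It is independent of the resolutions up to canonical natural isomorphism.*

*(c) If $V$ is concentrated in degree $0$, then $A_V^0\cong A_V$.*

No finiteness is assumed of $A$ or $R$. The announcement [BKR10] does not mention the characteristic, while the full version [BKR13] assumes that it is zero. This assumption is necessary: Section 4 shows that (a) and (b) fail in every positive characteristic.

### Known proofs

Derived spaces of actions were first constructed by Ciocan-Fontanine and Kapranov [CK]. Theorem 1 is stated without proof in [BKR10] and is proved in [BKR13, Theorems 2.2 and 2.5]; see also [Kh] and [BFR].

That proof is the simplest one I know in the literature. It shows that $(-)_V$ is a left Quillen functor and applies Quillen's theorem on derived adjunctions. This last step is short, but it rests on the model structures on associative and commutative DG algebras [H], on Brown's lemma, and on the homotopy relation in a model category [Q]. Recent extensions of the theory use the same framework [Li, §2], [BRW, §2].

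A second route represents abstract homotopies by polynomial homotopies $R\to S\otimes k[t,dt]$ and transports these through $(-)_V$. See [BKR13, Proposition B.2] and [D, Lemma 2.3.1].

### What is new

The contribution is the proof, and specifically Proposition 4. We use three classical lemmas, all proved below:

1. the universal property of $R_V$, due to Bergman [Be] and Cohn [Co], and in the DG case to [BKR10];
2. the effect of freely adjoining an acyclic complex;
3. lifting a map out of an almost free algebra, generator by generator.

The model-category proof already needs all three. The first gives the adjunction, the second underlies the existence of the model structures in [H], and the third says that almost free algebras are cofibrant. Proposition 4, whose proof is one explicit factorization, replaces all the remaining homotopical algebra.

The idea can be explained in Quillen's language, although we will not use that language. The algebra $S*T(I)$ is a path object for $S$ over $S/I$, and our final cancellation is the usual one for path objects. A left adjoint need not preserve path objects. This one, however, is a coproduct with a free algebra, so its image under $(-)_V$ can simply be written down.

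## 2. Proof of Theorem 1

**Lemma 1.** *For DG algebras $R$ and $B$ there is a natural bijection*
$$\operatorname{Hom}(\sqrt[V]{R},B)=\operatorname{Hom}(R,B\otimes E).$$
*Hence $\operatorname{Hom}(R_V,B)=\operatorname{Hom}(R,B\otimes E)$ when $B$ is commutative.*

*Proof.* Ignore differentials for a moment. Since $E\otimes E^{\mathrm{op}}\cong\operatorname{End}(V\otimes V^*)$ is a graded matrix algebra, every graded $E$-bimodule has the form $U\otimes E$ for a graded vector space $U$. The centralizer of $E$ in it is $U\otimes1$, because the graded centre of $E$ is $k$. Applied to $R*E$, this shows that multiplication $\sqrt[V]{R}\otimes E\to R*E$, which is a map of DG algebras, is bijective.

A map $R\to B\otimes E$ is therefore the same as a map $\sqrt[V]{R}\otimes E\to B\otimes E$ that is the identity on $E$. Such a map preserves centralizers, so it equals $u\otimes\mathrm{id}$ for a unique $u:\sqrt[V]{R}\to B$. ∎

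**Lemma 2.** *Let $S$ be a DG algebra, $C$ an acyclic complex, and $j:S\to S*T(C)$ the inclusion. Then $j$ and $j_V$ are quasi-isomorphisms.*

*Proof.* Over a field, the tensor product of an acyclic complex with any complex is acyclic. As complexes,
$$S*T(C)=S\oplus N,\qquad N=\bigoplus_{n\ge1}S\otimes(C\otimes S)^{\otimes n}. \tag{1}$$
Thus $N$ is acyclic and $j$ is a quasi-isomorphism.

Let $B$ be commutative. By Lemma 1, a map $S*T(C)\to B\otimes E$ amounts to a map $S_V\to B$ together with a chain map $C\otimes E^*\to B$. Hence $j_V$ is the inclusion
$$S_V\longrightarrow S_V\otimes\operatorname{Sym}(C\otimes E^*).$$
For $n\ge1$, averaging over permutations makes $\operatorname{Sym}^n(C\otimes E^*)$ a direct summand of the acyclic complex $(C\otimes E^*)^{\otimes n}$. So $j_V$ is a quasi-isomorphism. ∎

This averaging is the only use of characteristic zero.

**Lemma 3.** *Let $R$ be almost free, and let $\pi:P\to P'$ be a map of DG algebras with acyclic kernel. Every map $u:R\to P'$ with image in $\pi(P)$ equals $\pi h$ for some map $h:R\to P$.*

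*Proof.* We define $h$ on the generators of degrees $0,-1,-2,\dots$ in turn. For a generator $x$, the element $dx$ involves only generators of higher degree, so $h(dx)$ is already defined. Choose $y$ of the same degree as $x$ with $\pi(y)=u(x)$. Then $h(dx)-dy$ is a cocycle in $\ker\pi$, so it equals $dz$ for some $z\in\ker\pi$ of the same degree as $x$. Put $h(x)=y+z$. Then $\pi h(x)=u(x)$ and $dh(x)=h(dx)$. ∎

**Proposition 4.** *Let $R$ be almost free, and let $I$ be an acyclic two-sided DG ideal in a DG algebra $S$. If $f_0,f_1:R\to S$ agree modulo $I$, then $(f_0)_V$ and $(f_1)_V$ induce the same map on cohomology.*

*Proof.* Let $Q=S*T(I)$, where $I$ is regarded just as a complex. Write $[i]$ for the new generator corresponding to $i\in I$. The inclusion $j:S\to Q$ has two retractions $r_0,r_1:Q\to S$, given by
$$r_0[i]=0,\qquad r_1[i]=i .$$

Consider $(r_0,r_1):Q\to S\times S$. It sends $s+[i]$ to $(s,s+i)$, so its image contains the image of $(f_0,f_1)$. In the notation of (1) we have $\ker r_0=N$, so the kernel of $(r_0,r_1)$ is the kernel of the surjection $r_1:N\to I$. This kernel is acyclic because $N$ and $I$ are. Lemma 3 now gives a map $h:R\to Q$ with
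$$f_0=r_0h,\qquad f_1=r_1h. \tag{2}$$

By Lemma 2, $H^\bullet(j_V)$ is invertible. Both $H^\bullet((r_0)_V)$ and $H^\bullet((r_1)_V)$ are left inverse to it, so they are equal. Now apply (2). ∎

**Proof of Theorem 1.** (a) and (b). Let $\varphi:A\to A'$ be an algebra map, and let $\varepsilon:R\to A$ and $\varepsilon':R'\to A'$ be resolutions. By Lemma 3 there is a *lift* of $\varphi$, that is, a map $f:R\to R'$ with $\varepsilon'f=\varphi\varepsilon$. Any two lifts agree modulo the acyclic ideal $\ker\varepsilon'$. By Proposition 4, the algebra map
$$\varphi_{R,R'}:=H^\bullet(f_V):H^\bullet(R_V)\to H^\bullet(R'_V)$$
does not depend on the lift. A composite of lifts is a lift of the composite, and the identity lifts the identity. Therefore
$$(\psi\varphi)_{R,R''}=\psi_{R',R''}\circ\varphi_{R,R'},\qquad(\mathrm{id}_A)_{R,R}=\mathrm{id}. \tag{3}$$

For two resolutions $R,R'$ of $A$, (3) shows that $(\mathrm{id}_A)_{R,R'}$ has inverse $(\mathrm{id}_A)_{R',R}$. So $f_V$ is a quasi-isomorphism for every lift $f$ of $\mathrm{id}_A$, which proves (a).

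By (3), any choice of one resolution for each algebra defines a functor. Again by (3), the maps $(\mathrm{id}_A)_{R,R'}$ form a natural isomorphism between the functors given by two such choices. This proves (b).

(c) Now $E$ lies in degree $0$. So $R*E$ and $R_V$ lie in degrees $\le0$, and $A_V$ lies in degree $0$. A map from a DG algebra in degrees $\le0$ to an ordinary algebra is the same as a map from its $H^0$. For every ordinary commutative algebra $B$, Lemma 1 therefore gives
$$\operatorname{Hom}(H^0(R_V),B)=\operatorname{Hom}(R,B\otimes E)=\operatorname{Hom}(A,B\otimes E)=\operatorname{Hom}(A_V,B).$$
By Yoneda's lemma, $\varepsilon_V$ induces an isomorphism $H^0(R_V)\cong A_V$. ∎

This completes the proof of the main theorem. The remaining sections are supplements.

## 3. The bimodule theorem

The factorization (2) also proves the second theorem of [BKR10]. Earlier proofs are in [BKR13, Theorem 5.1] and [BFR, §5]. As in [BKR10], assume in this section that $V$ lies in degree $0$.

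For a DG algebra $P$, put $P^e=P\otimes P^{\mathrm{op}}$. The universal map $P\to P_V\otimes E$ makes $P_V\otimes E$ a $P^e$-$P_V$-bimodule. Van den Bergh's functor sends a DG $P$-bimodule $F$ to the DG $P_V$-module
$$F_V=F\otimes_{P^e}(P_V\otimes E).$$
This agrees with the two-step definition in [BKR10], by associativity of tensor products and $V\otimes V^*=E$.

A DG module over a DG algebra $\Lambda$ is *semi-free* if it is the union of DG submodules $0=F_0\subset F_1\subset\cdots$ whose successive quotients are direct sums of shifts of $\Lambda$. Every DG module $M$ has a semi-free resolution, meaning a quasi-isomorphism $F\to M$ with $F$ semi-free [FHT, Proposition 6.6].

**Theorem 2.** *Let $R\to A$ be a resolution. For a complex $M$ of $A$-bimodules, choose a semi-free resolution $F\to M$ over $R^e$, and put $D_R(M)=F_V$.*

*(a) This defines a functor between derived categories, $D_R:\mathsf D(\operatorname{Bimod}A)\to\mathsf D(R_V)$, independent of $F$ up to canonical isomorphism. For another resolution $S\to A$ and a lift $f:R\to S$ of $\mathrm{id}_A$, restriction of scalars $f_V^*:\mathsf D(S_V)\to\mathsf D(R_V)$ is an equivalence that leaves cohomology unchanged. There is a natural isomorphism $\theta_f:D_R\to f_V^*D_S$.*

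*(b) The isomorphisms $H^\bullet(\theta_f)$ do not depend on $f$ and are compatible with composition. Thus $M\mapsto H^\bullet D_R(M)$ is a functor to graded $A_V^\bullet$-modules that depends only on $A$ and $V$.*

*(c) If $M$ is a bimodule in degree $0$, then $H^0D_R(M)\cong M_V$.*

*Proof.* For a right DG module $X$ and a left DG module $Y$ over $\Lambda$, let
$$\operatorname{Bar}(X,\Lambda,Y)=\bigoplus_{n\ge0}X\otimes\Lambda[1]^{\otimes n}\otimes Y$$
be the usual bar complex. We use three standard facts about modules.

* (B1) Compatible quasi-isomorphisms in the three arguments induce a quasi-isomorphism of bar complexes. To see this, filter by $n$ and use the Künneth formula.
* (B2) For semi-free $X$, the map $\operatorname{Bar}(X,\Lambda,Y)\to X\otimes_\Lambda Y$ is a quasi-isomorphism. For $X=\Lambda$ this follows from the usual contraction. In general, induct along the filtration of $X$ and pass to the union.
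* (B3) Restriction along a quasi-isomorphism of DG algebras is an equivalence of derived categories [BL, Theorem 10.12.5.1].

For any DG algebra $P$ equipped with a map to $A$, define the DG $P_V$-module
$$\mathcal B_P(M)=\operatorname{Bar}(M,P^e,P_V\otimes E).$$
It is functorial in $M$ and in $P$ over $A$. By (B1), it preserves quasi-isomorphisms in $M$, and it has the following property:

$(*)$ If $u:P\to P'$ is a map over $A$ such that $u$ and $u_V$ are quasi-isomorphisms, then $\mathcal B_u$ is a quasi-isomorphism.

(a) By (B2) and (B1), there are $R_V$-linear quasi-isomorphisms
$$F_V\longleftarrow\operatorname{Bar}(F,R^e,R_V\otimes E)\longrightarrow\mathcal B_R(M).$$
They identify $D_R$ with the functor $\mathcal B_R$, which does not involve $F$. A lift $f$ of $\mathrm{id}_A$ is a quasi-isomorphism, and so is $f_V$ by the proof of Theorem 1. Take $\theta_f=\mathcal B_f$, and apply $(*)$ and (B3).

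(b) Let $f_0,f_1:R\to S$ be two lifts. Factor them as in (2), with $I=\ker(S\to A)$. Map $Q$ to $A$ by extending $S\to A$ with $[i]\mapsto0$. Then $j,r_0,r_1,h$ are all maps over $A$. By Lemma 2 and $(*)$, $H^\bullet(\mathcal B_j)$ is invertible. Hence $H^\bullet(\mathcal B_{r_0})=H^\bullet(\mathcal B_{r_1})$, and (2) gives $H^\bullet(\theta_{f_0})=H^\bullet(\theta_{f_1})$. Compatibility with composition and with the $A_V^\bullet$-actions follows from the functoriality of $\mathcal B$.

(c) All three arguments of the bar complex lie in degrees $\le0$. Its terms of degrees $-1$ and $0$ give
$$H^0\mathcal B_R(M)=M\otimes_{H^0(R^e)}H^0(R_V\otimes E).$$
By Theorem 1(c), this is $M\otimes_{A^e}(A_V\otimes E)=M_V$. ∎

## 4. Complements

**Characteristic zero is necessary.** Suppose $\operatorname{char}k=p>0$, and take $A=k$ and $V=k$. One resolution is $k$ itself, with $k_V=k$. By (1), another is
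$$R=k\langle x,y\rangle,\qquad |x|=-2,\quad|y|=-1,\quad dx=y.$$
In $R_V=R_\natural$ we have $d(x^p)=px^{p-1}y=0$. Every coboundary lies in the ideal $(y)$, and $x^p$ is nonzero in $R_V/(y)=k[x]$. Thus $H^{-2p}(R_V)\ne0$, and Theorem 1(a) and (b) both fail.

**Before abelianization, any field will do.** Lemma 1 gives
$$\sqrt[V]{S*T(C)}=\sqrt[V]{S}*T(C\otimes E^*).$$
By (1), Lemma 2 therefore holds for $\sqrt[V]{-}$ in every characteristic. So do Proposition 4 and Theorem 1, with values in graded associative algebras.

**The functor exists before taking cohomology.** The proofs of Proposition 4 and of (3) use only that the functor $S\mapsto H^\bullet(S_V)$ inverts the maps $j$ of Lemma 2. They apply to any functor with this property. In particular, $A\mapsto R_V$ is a well-defined functor to the category of commutative DG algebras with quasi-isomorphisms inverted.

**All quasi-isomorphisms between almost free algebras are preserved.** Let $f:R\to S$ be one. Choose an acyclic complex $C$ mapping onto $S$, for instance with a pair of basis vectors $c_s,dc_s$ for each homogeneous $s\in S$. Then $f=\pi j$, where $j:R\to R*T(C)$ is the inclusion and $\pi:R*T(C)\to S$ is surjective. By Lemma 2, $\pi$ has acyclic kernel, so by Lemma 3 it has a section $\sigma$. The maps $\sigma f$ and $j$ agree modulo $\ker\pi$, and Proposition 4 gives
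$$H^\bullet(\sigma_V)\,H^\bullet(f_V)=H^\bullet(j_V).$$
The right side is invertible, so $H^\bullet(\sigma_V)$ is surjective. It is also injective, because $\pi\sigma=\mathrm{id}$. Hence $H^\bullet(f_V)$ is invertible.
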